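\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[A short proof of the toric cone theorem]
{A short proof of Fujino's cone theorem for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{co}{Comment}
\newtheorem{say}[thm]{}
\newtheorem*{claim}{Claim}

\theoremstyle{remark}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's bound for the lengths of extremal rays
of projective toric varieties, including the characterization of
projective space. The proof rests on one inequality for support
functions and treats all fans, simplicial or not, in the same way.
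It uses no extremal contractions, no fake weighted projective spaces
and no $\bQ$-factorializations.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{intro}

The aim of this note is to derive the main theorem of \cite{fujino}
directly from the convexity of the support function of a nef divisor.
The idea is that lattice points which do not lie in a single cone of the
fan produce an invariant curve whose degree is at most the sum of the
values of the support function at these points. So a long extremal ray
forces certain small sets of lattice points to lie in a single cone, and
only the fan of $\bP^n$ turns out to allow this.
The ground field $k$ is algebraically closed and may have any
characteristic. Our notation for toric varieties is that of
\cite{fulton}.

Here is the statement, which is \cite[Theorem 0.1]{fujino}.

\begin{thm}[Cone Theorem]\label{main}
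Let $X$ be a projective toric variety of dimension $n$ over $k$, which
need not be $\bQ$-factorial. Let $D_j$ run over its invariant prime
divisors, and let $D=\sum_j d_jD_j$ be a $\bQ$-divisor with
$0\leq d_j\leq 1$ such that $K_X+D$ is $\bQ$-Cartier.
Then $NE(X)$ is spanned by the classes of the finitely many invariant
curves, and every extremal ray $R$ of $NE(X)$ is spanned by an invariant
curve $V(\tau)$ with
$$-(K_X+D)\cdot V(\tau)\leq n+1.$$
The bound $n+1$ can be replaced by $n$, except when $X\simeq\bP^n$ and
$\sum_j d_j<1$.
\end{thm}

As in \cite{fujino}, the theorem gives the following form of Fujita's
conjecture, which is due to Musta\c{t}\v{a} \cite{mu} for smooth $X$.

\begin{cor}[{\cite[Corollary 0.2]{fujino}}]\label{fujita}
Let $X$ and $D$ be as in Theorem \ref{main}, and let $L$ be a line bundle
on $X$.
\begin{itemize}
\item[(1)] If $L$ has degree at least $n$ on all invariant curves, then
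$K_X+D+L$ is nef, except when
$(X,L)\simeq(\bP^n,\mathcal O(n))$ and $\sum_j d_j<1$.
\item[(2)] If $L$ has degree at least $n+1$ on all invariant curves, then
$K_X+D+L$ is ample, except when
$(X,L)\simeq(\bP^n,\mathcal O(n+1))$ and $D=0$.
\end{itemize}
\end{cor}

The whole proof of Theorem \ref{main} is in Section \ref{proof}. Its only
inputs are the textbook facts listed in \ref{facts}. Corollary
\ref{fujita} is deduced in Section \ref{appl}. In Section \ref{remarks} we
compare the argument with the earlier ones, and note that it also bounds
lengths for toric foliations.

\begin{co}
Fujino's proof, like Laterveer's earlier work \cite{la} on the case $D=0$,
is based on Reid's toric Mori theory \cite{reid}. Combinatorial approaches
to Fujita's conjecture were given by Lin \cite{lin} and Payne
\cite{payne}. The appendix of \cite{payne} is the closest earlier work
that we know.

Several of our ingredients have precedents. Sets of vectors that lie in no
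single cone, together with the cone containing their sum, come from
Batyrev's primitive collections \cite{ba}, which Cox and von Renesse
\cite{cr} extended to non-simplicial fans. Lemma \ref{key} is a
quantitative form of their primitive inequality, stated for arbitrary
lattice points. Quantitative convexity of support functions is studied in
\cite{dr} and \cite[Section 5]{gz}, and the integrality used in Lemma
\ref{key} also occurs in the Proposition of \cite[Section 2]{payne}.
Step \ref{s2} below is the classical Radon argument for neighborly
polytopes. The reflection of a lattice point in Step \ref{s3} is used, in
the dual lattice, in \cite[Appendix]{payne}.
\end{co}

\section{Proof of the cone theorem}\label{proof}

\begin{say}[Notation]
Write $X=X(\Delta)$, where $\Delta$ is a complete fan in $N_\bR$ and
$N\simeq\bZ^n$ has dual lattice $M$. The {\em generators} of $\Delta$ are
the primitive vectors $e_j$ of its one-dimensional cones, with $e_j$
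corresponding to $D_j$. A {\em wall} is an $(n-1)$-dimensional cone of
$\Delta$. The invariant curves are the $V(\tau)$ for the walls $\tau$.
We take $K_X=-\sum_j D_j$.

In this section, {\em divisor} means invariant $\bQ$-Cartier
$\bQ$-divisor. Every $\bQ$-Cartier class contains one. The
{\em support function} $\psi_A\colon N_\bR\to\bR$ of a divisor $A$ agrees
on each maximal cone $\sigma$ with a linear form $A_\sigma\in M_\bQ$, and
$\psi_A(e_j)$ is the coefficient of $D_j$ in $A$. (The sign is opposite to
that in \cite{fulton}.) Thus $A$ is effective if and only if
$\psi_A\geq0$. Adding an element of $M_\bQ$ to $\psi_A$ does not change
the class of $A$.
\end{say}

\begin{say}[Standard facts]\label{facts}
We use the following three statements.
\begin{itemize}
\item[(a)] Let $\tau=\sigma\cap\sigma'$ be the wall between maximal cones
$\sigma$ and $\sigma'$. Let $u\in M$ be the primitive form with $u=0$ on
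$\tau$ and $u\leq0$ on $\sigma$. Then
$$A_{\sigma'}-A_\sigma=(A\cdot V(\tau))\,u.$$
\item[(b)] $A$ is nef if and only if $A\cdot V(\tau)\geq0$ for all walls
$\tau$. In this case $\psi_A=\max_\sigma A_\sigma$, so $\psi_A$ is convex.
\item[(c)] Let $y$ be a combination, with positive coefficients, of some
vectors lying in a cone $\sigma\in\Delta$. Then every cone
$\sigma'\in\Delta$ that contains $y$ contains all of these vectors.
\end{itemize}
For (a) and (b) see \cite[Sections 3.4 and 5.1]{fulton},
\cite[6.1.7, 6.3.8, 6.3.12]{cls} or, in arbitrary characteristic,
\cite[Section 3]{mu}. Statement (c) holds because $\sigma\cap\sigma'$ is a
face of $\sigma$.

By duality, (b) says that $NE(X)$ is the rational polyhedral cone spanned
by the classes $[V(\tau)]$. This is the well-known first assertion of
Theorem \ref{main} (cf.~\cite{reid}). These classes are nonzero since $X$
is projective. Hence each extremal ray $R$ is spanned by one of them, and
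$R=NE(X)\cap H^\perp$ for some nef divisor $H$.
\end{say}

\begin{lem}\label{key}
Suppose that $x_1,\dots,x_m\in N$ do not lie in a single cone of $\Delta$.
Then there is a wall $\tau$ such that, for every nef effective divisor
$A$,
$$A\cdot V(\tau)\leq\psi_A(x_1)+\dots+\psi_A(x_m).$$
\end{lem}

\begin{proof}
Take a maximal cone $\sigma$ containing $w=x_1+\dots+x_m$. One of the
points, say $x_1$, is not in $\sigma$. So $\sigma$ has a facet
$\tau=\sigma\cap\sigma'$ whose form $u$ in (a) satisfies $u(x_1)>0$. As
$u(x_1)$ is an integer, $u(x_1)\geq1$. By (b) and (a),
\begin{align*}
\sum_i\psi_A(x_i)&\geq A_{\sigma'}(x_1)+\sum_{i\geq2}A_\sigma(x_i)\\
&=(A\cdot V(\tau))\,u(x_1)+\psi_A(w)\ \geq\ A\cdot V(\tau).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B=-(K_X+D)=\sum_j(1-d_j)D_j$ and $\psi=\psi_B$. Then $B$ is
effective, and $\psi\leq1$ at every generator. Let
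$$\ell=\min\{B\cdot V(\tau)\mid [V(\tau)]\in R\}.$$
If $\ell\leq n$, there is nothing to prove. We assume that $\ell>n$ and
show that $\Delta$ is the fan of $\bP^n$. This suffices, since then
$\ell=n+1-\sum_jd_j$, which gives both $\ell\leq n+1$ and $\sum_jd_j<1$.

\begin{step}[Points of small total weight lie in a single cone]\label{s1}
Take a nef divisor $H$ with $R=NE(X)\cap H^\perp$, and adjacent maximal
cones $\sigma,\sigma'$ with $[V(\sigma\cap\sigma')]\in R$. By (a),
$H_\sigma=H_{\sigma'}$. Subtracting this form from $\psi_H$, we may assume
that it is zero. By (b), $\psi_H$ is then convex and nonnegative. So $H$
is effective, and
$$\Gamma=\{x\in N_\bR\mid\psi_H(x)=0\}$$
is a convex cone containing $\sigma$ and $\sigma'$.

\begin{claim}
If $x_1,\dots,x_m\in\Gamma\cap N$ and $\sum_i\psi(x_i)<\ell$, then the
$x_i$ lie in a single cone of $\Delta$.
\end{claim}

Suppose not, and let $\tau$ be the wall given by Lemma \ref{key}. Taking
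$A=H$ in the lemma gives $H\cdot V(\tau)\leq0$, so $[V(\tau)]\in R$.
Now $B$ is positive on the invariant curves in $R$, and $H$ is positive on
all other invariant curves. So the effective divisor $B+tH$ is nef for a
large integer $t$. Taking $A=B+tH$ gives
$$\ell\leq B\cdot V(\tau)=(B+tH)\cdot V(\tau)\leq\sum_i\psi(x_i).$$
This contradiction proves the Claim.
\end{step}

\begin{step}[The cones of $\Delta$]\label{s2}
Choose linearly independent generators $v_1,\dots,v_n\in\sigma$ and a
generator $v_0\in\sigma'\setminus\sigma$. The only cone of $\Delta$
containing $v_1,\dots,v_n$ is $\sigma$, so
\begin{equation}\label{none}
\text{no cone of $\Delta$ contains all of $v_0,\dots,v_n$.}
\end{equation}
Since $n<\ell$, the Claim gives, for each $p\in\{0,\dots,n\}$, a cone
$\sigma_p\in\Delta$ containing all $v_i$ with $i\neq p$. By \eqref{none},
$v_p\notin\sigma_p$.

Take a linear relation $\sum_ia_iv_i=0$ with $a_p>0$ for some $p$, and
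write it as
$$\sum_{a_i>0}a_iv_i=\sum_{a_i<0}(-a_i)v_i.$$
The right side lies in $\sigma_p$. If $a_q\leq0$ for some $q$, then the
vectors on the left lie in $\sigma_q$, and (c) gives $v_p\in\sigma_p$,
which is false. Hence all $a_i$ are positive. In particular, any $n$ of
the $v_i$ form a basis of $N_\bR$.

By adding a multiple of the relation, we can write any $y\in N_\bR$ as
$\sum_ic_iv_i$ with $\min_ic_i=0$. Thus the cones $\sigma_p$ cover
$N_\bR$. If $y\in\sigma_p$, then $c_p=0$ by (c). Therefore
$\sigma_p=\langle v_i\mid i\neq p\rangle$, and
$\sigma_0,\dots,\sigma_n$ are exactly the maximal cones of $\Delta$.
\end{step}

\begin{step}[The lattice]\label{s3}
Suppose that, for some $p$, the $v_i$ with $i\neq p$ do not generate $N$.
Taking fractional parts, we find a nonzero lattice point
$$x=\sum_{i\in S}c_iv_i\in\Gamma,\qquad p\notin S,\quad 0<c_i<1.$$
Here $|S|\geq2$, because the $v_i$ are primitive. Replacing $x$ by
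$\sum_{i\in S}v_i-x$ if necessary, we may assume that
$\sum_{i\in S}c_i\leq|S|/2\leq|S|-1$. Since $\psi$ is linear on
$\sigma_p$,
$$\psi(x)+\sum_{i\notin S}\psi(v_i)\leq(|S|-1)+(n+1-|S|)=n<\ell.$$
By the Claim, some cone of $\Delta$ contains $x$ and all $v_i$ with
$i\notin S$. By (c), it also contains the $v_i$ with $i\in S$. This
contradicts \eqref{none}.

So any $n$ of the $v_i$ form a basis of $N$. From
$v_p=-\sum_{i\neq p}(a_i/a_p)v_i$ we see that all the ratios $a_i/a_p$ are
positive integers, so the $a_i$ are equal. Hence $v_0+\dots+v_n=0$, and
$\Delta$ is the fan of $\bP^n$.\qedhere
\end{step}
\end{proof}

\section{Application to Fujita's conjecture}\label{appl}

We include the usual deduction of the corollary for completeness.

\begin{proof}[Proof of Corollary \ref{fujita}]
Suppose first that $X\not\simeq\bP^n$. By Theorem \ref{main}, every
extremal ray is spanned by an invariant curve on which $K_X+D+L$ has
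degree at least $0$ in case (1), and at least $1$ in case (2). These
finitely many rays span $NE(X)$. So $K_X+D+L$ is nef in case (1), and it
is ample in case (2) by Kleiman's criterion.
If $X\simeq\bP^n$, both statements follow from
$\deg(K_X+D+L)=\deg L-(n+1)+\sum_jd_j$.
\end{proof}

\section{Remarks on earlier proofs and on toric foliations}\label{remarks}

\begin{rem}
The proof in \cite{fujino} has four parts. Reid's description of extremal
contractions gives a fiber that is a fake weighted projective space. An
adjunction computation passes to that fiber. An estimate with
multiplicities of cones and divisibility of weights bounds the length
there. Finally, a $\bQ$-factorialization and a comparison of the two cones
of curves handle non-simplicial fans. None of these parts is needed in
Section \ref{proof}, where $X$ is the only variety that occurs.
\end{rem}

\begin{rem}
Payne \cite[Appendix]{payne} proves Corollary \ref{fujita} (1) for
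$\bQ$-Cartier $L$ and $X\not\simeq\bP^n$ without Mori theory. Theorem
\ref{main} can be recovered from this by taking $L=(n/\ell)B+tH$ with $t$
large. His proof introduces two piecewise linear functions
$\lambda^{\min}$ and $\lambda^{\max}$ on each dual cone, and uses them to
estimate how the edges of the polytope of $L$ shrink under adjunction. To
reach the bound $n$, it treats four cases: a singular simplicial cone, a
non-simplicial cone, a smooth cone when the polytope is a simplex, and a
smooth cone when it is not. The proof above needs neither these functions
nor this division into cases. The one Claim determines the cones in Step
\ref{s2} and the lattice in Step \ref{s3}.

Over $\mathbb C$, the characterization of $\bP^n$ by a ray of length
greater than $n$ is now known for all projective log canonical pairs
\cite{fjlr}. That proof uses bend-and-break and the theory of quasi-log
schemes.
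\end{rem}

The Claim also gives the following refinement of the bound $n+1$.

\begin{prop}[{cf.~\cite[Theorem 1.1]{fs}}]\label{fol}
In Theorem \ref{main}, suppose that the generators $e_j$ with $d_j<1$ lie
in an $r$-dimensional subspace $W\subset N_\bR$. Then $R$ is spanned by an
invariant curve $V(\tau)$ with $-(K_X+D)\cdot V(\tau)\leq r+1$.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{proof}. We may assume that $\ell>0$,
which is all that Step \ref{s1} and \eqref{none} require. Let $P$ be a
minimal subset of $\{v_0,\dots,v_n\}$ that lies in no single cone. The
sign argument of Step \ref{s2}, applied to $P$, shows that a nontrivial
linear relation among the elements of $P$ has no zero coefficient. So the
proper subsets of $P$ are linearly independent, and $|P\cap W|\leq r+1$.
Since $\psi$ vanishes on $P\setminus W$, the Claim gives
$\ell\leq\sum_{v\in P}\psi(v)\leq r+1$.
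\end{proof}

\begin{rem}
By \cite[Lemma 2.6]{fs} and its proof, the log canonical divisor of a log
canonical toric foliated pair of rank $r$ has the form $K_X+D$ with $D$ as
in Proposition \ref{fol}. So the proposition recovers the length bound of
Fujino and Sato. Their theorem also describes the rays of length greater
than $r$, which we do not discuss here.
\end{rem}

\begin{thebibliography}{FJLR}

\bibitem[Ba]{ba}
V.~V.~Batyrev,
On the classification of smooth projective toric varieties,
T\^ohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem[CLS]{cls}
D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck,
{\em Toric varieties}, Graduate Studies in Mathematics, \textbf{124},
Amer. Math. Soc., Providence, RI, 2011.

\bibitem[CR]{cr}
D.~A.~Cox and C.~von Renesse,
Primitive collections and toric varieties,
T\^ohoku Math. J. \textbf{61} (2009), 309--332 (arXiv:0808.1836).

\bibitem[DR]{dr}
S.~Di Rocco,
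Generation of $k$-jets on toric varieties,
Math. Z. \textbf{231} (1999), 169--188 (alg-geom/9710018).

\bibitem[Fj]{fujino}
O.~Fujino,
Notes on toric varieties from Mori theoretic viewpoint,
T\^ohoku Math. J. \textbf{55} (2003), 551--564 (math/0112090).

\bibitem[FJLR]{fjlr}
O.~Fujino, E.~Jovinelly, B.~Lehmann, and E.~Riedl,
A characterization of projective space via lengths of extremal rays,
arXiv:2602.22192.

\bibitem[FS]{fs}
O.~Fujino and H.~Sato,
On toric foliated pairs, arXiv:2410.17009.

\bibitem[Fl]{fulton}
W.~Fulton,
{\em Introduction to toric varieties}, Annals of Mathematics Studies,
\textbf{131}, Princeton University Press, Princeton, NJ, 1993.

\bibitem[GZ]{gz}
J.~L.~Gonz\'alez and Z.~Zhu,
Generation of jets and Fujita's jet ampleness conjecture on toric
varieties, arXiv:1909.06949.

\bibitem[La]{la}
R.~Laterveer,
Linear systems on toric varieties,
T\^ohoku Math. J. \textbf{48} (1996), 451--458.

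\bibitem[Li]{lin}
H.-W.~Lin,
Combinatorial method in adjoint linear systems on toric varieties,
Michigan Math. J. \textbf{51} (2003), 491--501.

\bibitem[Mu]{mu}
M.~Musta\c{t}\v{a},
Vanishing theorems on toric varieties,
T\^ohoku Math. J. \textbf{54} (2002), 451--470.

\bibitem[Pa]{payne}
S.~Payne,
Fujita's very ampleness conjecture for singular toric varieties,
T\^ohoku Math. J. \textbf{58} (2006), 447--459 (math/0402146).

\bibitem[Re]{reid}
M.~Reid,
Decomposition of toric morphisms,
Arithmetic and geometry, Vol.~II, 395--418, Progr. Math., \textbf{36},
Birkh\"auser Boston, Boston, MA, 1983.

\end{thebibliography}
\end{document}
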